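\documentclass[journal,onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sequence Reconstruction Problem for Deletion Channels\\ over Every Alphabet and at Every Distance}
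\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Levenshtein's sequence reconstruction problem, a codeword must be recovered from several distinct noisy copies. When each copy suffers $t$ deletions, the number of copies needed is $N_q(n,d,t)+1$, where $N_q(n,d,t)$ is the largest number of subsequences of length $n-t$ shared by two $q$-ary sequences of length $n$ at Levenshtein distance at least $d$. Exact formulas for general $t$ were previously known only for $d\le 2$.

We determine $N_q(n,d,t)$ exactly for all $q\ge2$ and $t\ge d\ge2$, provided that $n\ge C^dt$ for an absolute constant $C$, and we give explicit extremal pairs. As a consequence, we prove the conjecture of Pham, Goyal, and Kiah that $N_2(n,d,t)=N_2(n-1,d,t)+N_2(n-2,d,t-1)$ for large $n$, together with its $q$-ary analogue.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} the sequence reconstruction problem of Levenshtein~\cite{L1}, a codeword passes through several noisy channels, and the receiver has to identify it from their outputs, which are assumed to be distinct. The model suits storage media that can be read many times, such as DNA~\cite{Church} and racetrack memories~\cite{Chee}.

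Suppose that each channel deletes exactly $t$ symbols. Write $D_t(\x)$ for the set of possible outputs on input $\x$, and $d_L$ for the Levenshtein distance. The least number of outputs that suffices for every $q$-ary code of length $n$ and minimum distance at least $d$ is one more than
\begin{equation}
N_q(n,d,t)=\max\{|D_t(\x)\cap D_t(\y)|:\ \x,\y\in\Zq^n,\ d_L(\x,\y)\ge d\}.\label{eq:N}
\end{equation}

The analogous quantity for insertions is known for every distance~\cite{Sala}. For deletions, Levenshtein~\cite{L1,L2} solved the case $d=1$. The case $d=2$ was solved by Gabrys and Yaakobi~\cite{GY} for $q=2$, by Wang, Li, and Fu~\cite{WLF3} for $q=3$, and recently by the same authors~\cite{WLFq} for $q\ge4$ and sufficiently large $n$. For general $d$, the leading term $\binom{2d}{d}n^{t-d}/(t-d)!$ was found by Pham, Goyal, and Kiah~\cite{PGK} for $q=2$, and by Sun and Ge~\cite{SG} for all $q$. It was conjectured in~\cite{PGK} that, for $1\le d\le t$ and sufficiently large $n$,
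\begin{equation}
N_2(n,d,t)=N_2(n-1,d,t)+N_2(n-2,d,t-1).\label{eq:PGK}
\end{equation}
To our knowledge, the only exact formula with $t>d\ge3$ has been $N_2(n,3,4)=20n-166$, due to Wang, Fang, Li, and Fu~\cite{WFLF}, who also gave a lower bound on $N_2(n,3,t)$.

In this paper we determine $N_q(n,d,t)$ for all $q\ge2$ and $t\ge d\ge2$ whenever $n\ge C^dt$, where $C$ is an absolute constant (Theorem~\ref{thm:main}). The answer is an explicit integer combination of sizes of largest deletion balls, and it implies Eq.~\eqref{eq:PGK}. For example, in this range
\begin{equation*}
N_q(n,d,d+1)=\begin{cases}
\binom{2d}{d}\big(n-d-\frac{2d^2}{d+1}\big)-(2d-2)\binom{2d-2}{d},&\text{if }q=2,\\[3pt]
\binom{2d}{d}\big(n-\frac d2-\frac{2d^2}{d+1}\big),&\text{if }q\ge3,
\end{cases}
\end{equation*}
and, with $D_2(m,s)=\sum_{i=0}^s\binom{m-s}{i}$,
\begin{align*}
N_2(n,3,t)={}&6D_2(n-6,t-3)-D_2(n-7,t-3)+10D_2(n-8,t-3)-4D_2(n-9,t-3)\\
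&+8D_2(n-10,t-3)-D_2(n-11,t-3)+2D_2(n-12,t-3).
\end{align*}
The last value exceeds the lower bound of~\cite{WFLF} for every $t\ge5$.

The proof has three steps. We first show, using the maximal common subsequences of~\cite{SG}, that an extremal pair has $\binom{2d}{d}$ longest common subsequences. We then attach to each such pair an integer, its \emph{loss}, which governs the second-order term, and we describe the pairs of least loss. Finally we compare these pairs by generating functions.

Our constructions grow out of earlier ones. For $q\ge3$, the central block extends the length-five block of~\cite{WLF3,WLFq}. The case $d=2$ of its necessity, and the benefit of periodic prefixes and suffixes, are in~\cite{WLFq}. For $q=2$, we use the pattern of~\cite{PGK} at both ends of the sequences. This was done for $d=3$ in~\cite{WFLF}, with a different division between the two ends.

Section~\ref{sec2} fixes notation and states the main theorem. Section~\ref{sec3} proves the lower bound, Section~\ref{sec4} proves the upper bound, and Section~\ref{sec5} discusses what remains open. Three counting arguments are placed in the appendices.

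\section{Definitions and Preliminaries}\label{sec2}

Let $\Zq=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. Sequences are written in bold, concatenation is written as juxtaposition, and $\x_{[i,j]}=(x_i,\dots,x_j)$. We write $\w\preceq\x$ if $\w$ is a subsequence of $\x$. The \emph{leftmost embedding} of $\w$ in $\x$ matches each symbol as early as possible, and it \emph{skips} the unmatched symbols that precede the last matched one. The set $D_t(\x)$ consists of the subsequences of $\x$ of length $|\x|-t$, and $d_L(\x,\y)$ is the least $t$ with $D_t(\x)\cap D_t(\y)\ne\emptyset$. We abbreviate ``longest common subsequence'' to LCS. A common subsequence is \emph{maximal} if it is not a subsequence of a longer one.

Put $P=1+z+\dots+z^{q-1}$. For a power series $R$ in $z$, define
\begin{equation*}
\Phi_{\ell,t}(R)=[z^t]\,\frac{P^{\ell}R}{1-z},
\end{equation*}
which is $0$ for $t<0$. Thus $\Phi_{\ell,t}(z^jP^{-k}R)=\Phi_{\ell-k,t-j}(R)$. Let $D_q(n,t)$ be the largest size of $D_t(\x)$ for $\x\in\Zq^n$. This maximum is attained when $\x$ repeats an ordering of $\Zq$ periodically~\cite{HR}. In such a sequence, the $q$ choices for the next symbol of a subsequence skip $0,1,\dots,q-1$ symbols. Hence
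\begin{equation}
D_q(n-j-k,t-j)=\Phi_{n-t,t}(z^jP^{-k})\qquad(j\ge0,\ 0\le k\le n-t).\label{eq:D}
\end{equation}

We recall the known result for $d=1$, and the bound on which our first step rests.

\begin{theorem}[Levenshtein \cite{L1,L2}]\label{thm:lev}
For $n>t\ge1$, $N_q(n,1,t)=D_q(n,t)-D_q(n-1,t)+D_q(n-2,t-1)$.
\end{theorem}

\begin{lemma}[Sun and Ge \cite{SG}; see \cite{ABGHK,PGK} for LCSs]\label{lm:mcs}
Sequences $\x,\y$ of lengths $L+a$ and $L+b$ have at most $\binom{a+b}{a}$ maximal common subsequences of length $L$.
\end{lemma}
\begin{proof}
We repeat the short induction on $|\x|+|\y|$. The claim is clear if $L$, $a$, or $b$ is $0$. If $x_1=y_1$, then a maximal common subsequence begins with $x_1$, and the rest of it is maximal for the pair with both first symbols removed. If $x_1\ne y_1$, then it is a maximal common subsequence of one of the two pairs obtained by removing a single first symbol. Pascal's rule finishes the proof.
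\end{proof}

We now define the series that give the answer. For $q\ge3$, let $\sigma=1/(zP)$ and
\begin{equation*}
T_d(\xi)=\sum\frac{(i+j+k)!}{i!\,j!\,k!}\,\xi^{i+j+k},
\end{equation*}
where the sum is over all $i,j,k\ge0$ with $i+2j+3k\le3d-1$ and $2i+j+3k\le3d-1$. For instance, $T_0=0$, $T_1=1+2\xi$, and $T_2=1+3\xi+8\xi^2+6\xi^3$. Set
\begin{align}
Q_d&=z^{3d-1}\Big(T_d(\sigma)-z^{q-2}\sigma T_{d-1}(\sigma)-\frac{z^{q-1}+z^q}{2}\big(T_d(\sigma)-1-\sigma T_{d-1}(\sigma)\big)\Big),\label{eq:Q}\\
R_{q,d}&=z^{3d-4}+(1+z^q/P)^{q-3}\,(Q_d-z^{3d-4}).\label{eq:Rq}
\end{align}
For $q=2$, define power series $G_k(X,Y)$ by
\begin{equation}
G_0=1,\qquad G_1=X+Y,\qquad G_{k+1}=\Big(Y+\frac{X}{1+XY}\Big)G_k+X^2Y^2G_{k-1}.\label{eq:G}
\end{equation}
Let $\langle\cdot\rangle$ be the linear map with $\langle X^iY^j\rangle=z^{\max\{i,j\}}$, and set
\begin{equation}
R_{2,d}=P^{-2d}\,\big\langle G_d(X,Y)\,G_d(Y,X)\big\rangle.\label{eq:R2}
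\end{equation}
In both cases put $M_q(n,d,t)=\Phi_{n-t,t}(R_{q,d})$. Each $R_{q,d}$ is a polynomial in $z$ and $1/P$, so Eq.~\eqref{eq:D} turns $M_q(n,d,t)$ into a combination of the numbers $D_q(n-i,t-j)$ with coefficients that do not depend on $n$ or $t$.

Let $\g_d=(012)^{d-1}01$ and $\h_d=(102)^{d-1}10$. A \emph{doublet} of $\x$ is a position $i$ with $x_i=x_{i+1}$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $q\ge2$, $t\ge d\ge2$, and $n\ge C^dt$,
\begin{equation*}
N_q(n,d,t)=M_q(n,d,t).
\end{equation*}
In this range, the pairs that attain the maximum in Eq.~\eqref{eq:N} satisfy the following.
\begin{enumerate}
\item If $q\ge3$ and $t\ge d+1$, each of them has the form $(\bu\g_d\bv,\bu\h_d\bv)$, up to a permutation of $\Zq$.
\item If $q=2$ and $t\ge d+2$, there is only one, up to exchanging the two sequences and complementing both. It has $x_1\ne y_1$, the doublets of $\y$ are $2,4,\dots,2d-2$, and those of $\x$ are $n-2,n-4,\dots,n-2d+2$.
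\end{enumerate}
\end{theorem}

For $d=2$, the value is the one already found in~\cite{GY,WLF3,WLFq}.

\begin{corollary}
For $q\ge2$, $t\ge d\ge1$, and sufficiently large $n$,
\begin{equation*}
N_q(n,d,t)=\sum_{i=0}^{\min\{q-1,\,t-d\}}N_q(n-1-i,d,t-i).
\end{equation*}
In particular, Eq.~\eqref{eq:PGK} holds.
\end{corollary}
\begin{proof}
Every series $R$ satisfies $\Phi_{\ell,t}(R)=\sum_{i=0}^{q-1}\Phi_{\ell-1,t-i}(R)$. Apply this to $R_{q,d}$, which is divisible by $z^d$ (Theorem~\ref{thm:lower} below). For $d=1$, use Theorem~\ref{thm:lev} and $R=1-(1-z)/P$.
\end{proof}

From now on $t\ge d\ge2$ unless stated otherwise, and ``$n$ is large'' means $n\ge C^dt$ for a sufficiently large absolute constant $C$. We write
\begin{equation*}
B=\binom{2d}{d},\quad B'=\binom{2d-2}{d-1},\quad \Lambda=2dB-2\binom{2d}{d+1},\quad
\lambda^*=\begin{cases}\Lambda+(2d-2)\binom{2d-2}{d},&q=2,\\ \Lambda-(2d-1)B',&q\ge3.\end{cases}
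\end{equation*}
Note that $0<\lambda^*<3d\,4^d\le2\cdot8^d$.

To compare series, put $\rho=8^{-d}$ and $\|\sum_jr_jz^j\|=\sum_j|r_j|\rho^j$. This norm is submultiplicative. Call a series \emph{tame} if its norm is at most $2^{O(d)}$, with an absolute implied constant. Since $1/P=(1-z)/(1-z^q)$, we have $\|1/P\|\le1/(1-\rho)$. Hence $P^{-k}$ is tame for $0\le k\le2\cdot8^d$, and $(1+z^q/P)^k$ is tame for $0\le k\le q$. Division by $z$ or $z^2$, when possible, preserves tameness.

\begin{lemma}\label{lm:cmp}
Let $R=z^kR_0$, where $R_0$ has constant term at least $1$ and $\|R_0\|\le K$. If $\ell\ge2Kt/\rho$, then $\Phi_{\ell,t'}(R)\ge0$ for all $t'\le t$, with strict inequality when $t'\ge k$. In particular, if $R_0$ is tame, then some $\ell_0=2^{O(d)}t$ has this property for all $\ell\ge\ell_0$.
\end{lemma}
\begin{proof}
The number $a_s=\Phi_{\ell,s}(1)$ counts the vectors in $\Zq^\ell$ whose entries sum, as integers, to at most $s$. Changing one zero entry into a one and counting in two ways gives $(\ell-s+1)a_{s-1}\le sa_s$. So $a_{s-1}\le\epsilon a_s$ for $s\le t$, where $\epsilon=t/(\ell-t+1)<\rho/K$. If $R_0=\sum r_jz^j$ and $s=t'-k\ge0$, then
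\begin{equation*}
\Phi_{\ell,t'}(R)=\sum_jr_ja_{s-j}\ge a_s\Big(1-\sum_{j\ge1}|r_j|\epsilon^j\Big)\ge a_s(1-K\epsilon/\rho)>0.
\end{equation*}
For $t'<k$ the value is $0$.
\end{proof}

\section{Lower Bounds on $N_q(n,d,t)$}\label{sec3}

In this section we evaluate two families of pairs, one for $q\ge3$ and one for $q=2$. Each contains a pair that attains $M_q(n,d,t)$. We treat the whole families because Section~\ref{sec4} shows that every extremal pair with $t>d$ lies in them.

\subsection{Alphabets of size at least three}

Let $\cS_d$ be the set of all common subsequences of $\g_d$ and $\h_d$.

\begin{lemma}\label{lm:core}
For $d\ge1$, we have $\sum_{\w\in\cS_d}\xi^{|\w|}=T_d(\xi)$. The members ending in $2$ contribute $\xi T_{d-1}$. Those ending in $0$ and those ending in $1$ each contribute $(T_d-1-\xi T_{d-1})/2$. The polynomial $T_d$ has degree $2d-1$ and leading coefficient $\binom{2d}{d}$. For $d\ge2$, its next coefficient is $(2d-1)B-\lambda^*$.
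\end{lemma}
\begin{proof}
Encode a ternary sequence $\w$ by its differences $w_i-w_{i-1}$ modulo $3$, with $w_0=2$. A difference $+1$, $-1$, or $0$ advances the leftmost embeddings in $(\g_d,\h_d)$ by $(1,2)$, $(2,1)$, or $(3,3)$ positions, respectively. This proves the first claim. The next two hold because $\w2\in\cS_d$ exactly when $\w\in\cS_{d-1}$ (with $\cS_0=\emptyset$), and because swapping $0$ and $1$ exchanges $\g_d$ and $\h_d$.

In the definition of $T_d$, adding the two constraints gives $3(i+j+k)+3k\le6d-2$. So the length is at most $2d-1$, and equality needs $k=0$ and $\{i,j\}=\{d-1,d\}$. This gives $\binom{2d}{d}$ sequences. Length $2d-2$ needs either $k=0$ and $i,j\le d+1$, or $k=1$ and $\{i,j\}=\{d-2,d-1\}$. By Pascal's rule, the number of these sequences is
\begin{equation*}
\sum_{i=d-3}^{d+1}\binom{2d-2}{i}+(2d-2)B'=2\binom{2d}{d+1}-B+(2d-1)B'=(2d-1)B-\lambda^*.\qedhere
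\end{equation*}
\end{proof}

The terms of Eq.~\eqref{eq:Q} other than $z^{3d-1}T_d(\sigma)$ are divisible by $z^{d+q-1}$, and $T_d(1)\le9^d$. Therefore
\begin{equation}
z^{-d}Q_d=B-\lambda^*z+\cdots\quad\text{and}\quad z^{1-d}Q_{d-1}=B'+\cdots\quad\text{are tame power series.}\label{eq:Qexp}
\end{equation}

Define series $R^{(p)}$ for $p\ge-q$ as follows. Let $R^{(0)}=Q_d$, $R^{(-2)}=0$, $R^{(-3)}=Q_{d-1}$, and $R^{(-k)}=z^{3d-4}$ for $4\le k\le q$. Require that
\begin{equation}
PR^{(p)}=\sum_{k=1}^qz^{k-1}R^{(p-k)}\qquad(p\ge0),\label{eq:rec}
\end{equation}
where the case $p=0$ defines $R^{(-1)}$. Since $1+zP=P+z^q$, this gives
\begin{equation}
R^{(p+1)}-R^{(p)}=z^qP^{-1}\big(R^{(p)}-R^{(p-q)}\big)\qquad(p\ge0).\label{eq:diff}
\end{equation}
Consequently,
\begin{equation}
R^{(p)}=z^{3d-4}+(1+z^q/P)^p(Q_d-z^{3d-4})\qquad(0\le p\le q-3),\label{eq:closed}
\end{equation}
and $R^{(q-3)}=R_{q,d}$. Let $\bv^*$ be the infinite sequence with period $(3,4,\dots,q-1,2,0,1)$. The next lemma is proved in Appendix~\ref{APP-A}.

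\begin{lemma}\label{lm:count}
Let $\x=\bu\g_d\bv$ and $\y=\bu\h_d\bv$ have length $\ell+t$, where $t\ge0$, $|\bu|=p$, and $\ell\ge2d+p$. Then
\begin{equation*}
|D_t(\x)\cap D_t(\y)|\le\Phi_{\ell,t}(R^{(p)}).
\end{equation*}
Equality holds if $p\le q-3$, $\bu=(q-p,\dots,q-1)$, and $\bv$ is a prefix of $\bv^*$.
\end{lemma}

\subsection{The binary alphabet}

Let $1\le k\le2d-1$ and $k'=2d-k$. We define pairs $\cP_k$ and $\cP'_k$ of binary sequences $(\x,\y)$ of length $n\ge4d$. In both, $x_1=0$, $y_1=1$, and $\y$ has doublets at $2,4,\dots,2k-2$. There are further doublets at $n-2,n-4,\dots,n-2k'+2$. These lie in $\x$ for $\cP_k$ and in $\y$ for $\cP'_k$. There are no other doublets. Put
\begin{equation*}
U_k=P^{-2d}\langle G_k(X,Y)G_{k'}(Y,X)\rangle,\qquad U'_k=P^{-2d}\langle G_k(X,Y)G_{k'}(X,Y)\rangle,
\end{equation*}
so that $U_d=R_{2,d}$.

\begin{lemma}\label{lm:bincount}
If $t\ge0$ and $\ell=n-t\ge4d$, then $|D_t(\x)\cap D_t(\y)|$ equals $\Phi_{\ell,t}(U_k)$ for $\cP_k$ and $\Phi_{\ell,t}(U'_k)$ for $\cP'_k$.
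\end{lemma}
\begin{proof}
Let $\y^{(0)}=0101\cdots$ and $\y^{(k)}=10\,\overline{\y^{(k-1)}}$, where the bar denotes the complement. For $k\ge1$, the sequence $\y^{(k)}$ begins with $1$ and its doublets are $2,4,\dots,2k-2$. Let $\Gamma_k^\ell$ be the sum of $X^iY^j$ over all $\w\in\mathbb{Z}_2^\ell$, where the leftmost embeddings of $\w$ in $\y^{(0)}$ and $\y^{(k)}$ skip $i$ and $j$ symbols. Then $\Gamma_0^\ell=(1+XY)^\ell$ and $\Gamma_1^\ell=(X+Y)(1+XY)^{\ell-1}$. For $k\ge2$, splitting according to whether $\w$ begins with $0$, $10$, or $11$ gives
\begin{equation*}
\Gamma_k^\ell=Y\Gamma_{k-1}^{\ell-1}+X\Gamma_{k-1}^{\ell-2}+X^2Y^2\Gamma_{k-2}^{\ell-2}.
\end{equation*}
By Eq.~\eqref{eq:G}, $\Gamma_k^\ell=(1+XY)^{\ell-k}G_k$ for $\ell\ge2k$.

Now write each $\w\in\mathbb{Z}_2^\ell$ as $\w'\w''$, with fixed lengths $|\w'|\ge2k$ and $|\w''|\ge2k'$. Then $\w\preceq\x$ if and only if the leftmost embedding of $\w'$ and the rightmost embedding of $\w''$ together skip at most $t$ symbols, and likewise for $\y$. An embedding of $\w'$ that skips at most $t$ symbols stays in the first $n-2k'$ positions, where $(\x,\y)$ agrees with $(\y^{(0)},\y^{(k)})$. The total number of doublets is even, so $x_n\ne y_n$. Hence the same description applies to $\w''$ from the right, with $k'$ in place of $k$, up to complementation, and with the two sequences exchanged in the case of $\cP_k$. For $\cP_k$, the count is therefore the sum of the coefficients of $X^iY^j$ with $\max\{i,j\}\le t$ in $(1+XY)^{\ell-2d}G_k(X,Y)G_{k'}(Y,X)$. Since $\langle XYF\rangle=z\langle F\rangle$ for every $F$, this is $\Phi_{\ell,t}(U_k)$. The pair $\cP'_k$ is handled in the same way.
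\end{proof}

The following comparison is proved in Appendix~\ref{APP-B}.

\begin{lemma}\label{lm:binexp}
All $z^{-d}U_k$ and $z^{-d}U'_k$ are tame power series that begin with $B-\lambda^*z$. If $U$ is one of the $U'_k$, or one of the $U_k$ with $k\ne d$, then $U_d-U=cz^{d+2}+\cdots$ with a positive integer $c$.
\end{lemma}

The pair used in~\cite{WFLF} is the complement of $\cP_4$ with $d=3$. For it, Appendix~\ref{APP-B} gives $c=2$.

\begin{theorem}\label{thm:lower}
For every $q\ge2$, the series $z^{-d}R_{q,d}=B-\lambda^*z+\cdots$ is tame. If $n$ is large, then $N_q(n,d,t)\ge M_q(n,d,t)$.
\end{theorem}
\begin{proof}
The first claim follows from Eqs.~\eqref{eq:Rq} and~\eqref{eq:Qexp} and Lemma~\ref{lm:binexp}. For $q=2$, take the pair $\cP_d$. For $3\le q\le t$, take the pair that gives equality in Lemma~\ref{lm:count} with $p=q-3$. For $q>t$, take $p=0$ instead, and note that $z^q$ divides $R_{q,d}-Q_d$. In each case the intersection has size $M_q(n,d,t)$. The same lemmas, applied with radius $d-1$, give an empty intersection. So the distance is at least $d$.
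\end{proof}

\section{The upper bound}\label{sec4}

For $t=d$, Lemma~\ref{lm:mcs} gives $N_q(n,d,d)\le B=M_q(n,d,d)$. In the rest of this section, $t\ge d+1$ and $n$ is large. We call a pair $\x,\y\in\Zq^n$ a \emph{contender} if
\begin{equation*}
d_L(\x,\y)\ge d\quad\text{and}\quad|D_t(\x)\cap D_t(\y)|\ge M_q(n,d,t).
\end{equation*}
Exchanging the two sequences, reversing both, or permuting the alphabet preserves this property. We will show that contenders belong to the families of Section~\ref{sec3}.

\subsection{Tight pairs and their loss}

A pair $(\x,\y)$ of sequences, of any lengths, whose LCSs have length $L$ has \emph{type} $(a,b)=(|\x|-L,|\y|-L)$. It is \emph{tight} if it has $\binom{a+b}{a}$ LCSs, the most that Lemma~\ref{lm:mcs} allows. Every pair with $ab=0$ is tight.

\begin{lemma}\label{lm:tight}
Let $(\x,\y)$ be tight of type $(a,b)$ with $a,b\ge1$, and let $\alpha=x_1$ and $\beta=y_1$.
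\begin{enumerate}
\item If $\alpha=\beta$, then every LCS begins with $\alpha$, and removing both first symbols leaves a tight pair of type $(a,b)$.
\item If $\alpha\ne\beta$, then $\x=\alpha\beta\x'$ and $\y=\beta\alpha\y'$. Exactly $\binom{a+b-1}{a}$ LCSs begin with $\alpha$, and the other $\binom{a+b-1}{b}$ begin with $\beta$. The pairs $(\beta\x',\y')$ and $(\x',\alpha\y')$ are tight, of types $(a,b-1)$ and $(a-1,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is clear. Let $\alpha\ne\beta$. An LCS that does not begin with $\beta$ survives the removal of $y_1$, so there are at most $\binom{a+b-1}{a}$ of these. Likewise, at most $\binom{a+b-1}{b}$ do not begin with $\alpha$. The two bounds add up to $\binom{a+b}{a}$, and every LCS is of at least one kind. So both bounds are attained and no LCS is of both kinds. If $\alpha$ first occurs in $\y$ at position $j+1$, then at most $\binom{a+b-j}{a}$ LCSs begin with $\alpha$. As $a\ge1$, this forces $j=1$. Symmetrically $x_2=\beta$, and the last claim follows.
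\end{proof}

Fix a tight pair of type $(d,d)$ in $\Zq^n$, and put $L=n-d$. The prefixes of its LCSs form a tree, and we call them \emph{nodes}. The \emph{state} of a node $\nn$ is the pair of suffixes of $\x$ and $\y$ that remain after the leftmost embeddings of $\nn$. The LCSs through $\nn$ are $\nn$ followed by an LCS of its state. By Lemma~\ref{lm:tight}, every state is tight. The type of a node is the type $(a,b)$ of its state.

A node is a \emph{fork} if $a,b\ge1$ and the two sequences of its state begin with different symbols. Its \emph{level} is $2d-a-b$. A fork has two children, and every other node of length less than $L$ has one. The forks of type $(a,b)$ correspond to the monotone lattice paths from $(d,d)$ to $(a,b)$, so there are $\binom{2d-a-b}{d-a}$ of them. Hence
\begin{equation}
\sum_{\text{forks}}\binom{a+b}{a}=\Lambda,\qquad\sum_{\text{forks of level }r}\binom{a+b-2}{a-1}=B'\quad(0\le r\le2d-2).\label{eq:sums}
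\end{equation}
The second identity is Vandermonde's. The first sum counts the $2dB$ steps of all paths from $(d,d)$ to $(0,0)$, except for the $2\sum_{a=1}^d\binom{2d-a}{d}=2\binom{2d}{d+1}$ steps that start on an axis.

Let $\kappa(\nn)$ be the least symbol that extends $\nn$ to a node. Consider an LCS $\w$, a position $f\in[L]$, and $\nn=\w_{[1,f-1]}$. We call $f$ \emph{good} for $\w$ if $w_f=\kappa(\nn)$ and, in case $f<L$, the sequence $\nn w_{f+1}$ is not a node. Let $F(\w)$ be the set of positions that are not good. The \emph{loss} of the pair is
\begin{equation*}
\lambda=\sum_{\w}|F(\w)|,
\end{equation*}
where the sum is over the $B$ LCSs.

Call $I\subseteq[L]$ \emph{greedy} for $\w$ if $[L]\setminus I$ is the leftmost embedding of the subsequence that it spells. The next lemma is proved in Appendix~\ref{APP-C}.

\begin{lemma}\label{lm:greedy}
Let $\w\in\Zq^L$, and let $F\subseteq[L]$ have $k\le L-s$ elements. At most $D_q(L-k,s)+2kD_q(L-2,s-2)$ greedy sets $I$ of size $s$ have the property that $f+1\in I$ for all $f\in F\cap I$.
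\end{lemma}

\begin{lemma}\label{lm:reduce}
Every contender is tight of type $(d,d)$ and has loss $\lambda\le\lambda^*$.
\end{lemma}
\begin{proof}
Let $\ell=n-t$. Suppose first that the pair has fewer than $B$ common subsequences of length $n-d$. Every common subsequence lies in a maximal one. So Lemma~\ref{lm:mcs} and Eq.~\eqref{eq:D} give
\begin{equation*}
|D_t(\x)\cap D_t(\y)|\le\Phi_{\ell,t}(R),\qquad R=(B-1)z^d+\sum_{j>d}\binom{2j}{j}z^j.
\end{equation*}
The series $z^{-d}(R_{q,d}-R)$ is tame with constant term $1$. By Lemma~\ref{lm:cmp}, $\Phi_{\ell,t}(R)<M_q(n,d,t)$, a contradiction. So the pair is tight of type $(d,d)$.

Let $\nn$ be a node with $|\nn|<L$, and let $\w'$ be a common subsequence of its state. If $\w'$ does not begin with a symbol that extends $\nn$ to a node, then $\w'$ is a common subsequence of the state of each child of $\nn$. For $a,b\ge1$ this follows from Lemma~\ref{lm:tight}. For $ab=0$ it holds because one sequence of the state is a subsequence of the other.

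Given $\bv\in D_t(\x)\cap D_t(\y)$, walk down the tree from the root while reading $\bv$. At a node $\nn$ of length $f-1$, if $\bv$ has a next unread symbol $\gamma$ and $\nn\gamma$ is a node, then read $\gamma$ and move to $\nn\gamma$. Otherwise put $f$ into a set $I$ and move to $\nn\kappa(\nn)$. By the previous paragraph, the unread part of $\bv$ is always a common subsequence of the current state. So the walk ends at an LCS $\w$ with all of $\bv$ read. Thus $\bv$ is $\w$ with the positions in $I$ deleted, and $|I|=t-d$. By construction, $I$ is greedy for $\w$, and every $f\in I$ with $f+1\notin I$ is good for $\w$.

Suppose that $\lambda>\lambda^*$. Choose subsets of the sets $F(\w)$ whose sizes $k_\w$ add up to $\lambda^*+1$. Lemma~\ref{lm:greedy} and Eq.~\eqref{eq:D} give $|D_t(\x)\cap D_t(\y)|\le\Phi_{\ell,t}(R)$, where now
\begin{equation*}
z^{-d}R=\sum_\w P^{-k_\w}+2(\lambda^*+1)z^2=B-(\lambda^*+1)z+\cdots.
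\end{equation*}
The series $z^{-d-1}(R_{q,d}-R)$ is tame with constant term $1$. As $t\ge d+1$, Lemma~\ref{lm:cmp} again gives a contradiction.
\end{proof}

For a fork $\nn$ with state $(\alpha\beta\x',\beta\alpha\y')$ of type $(a,b)$, let $H(\nn)$ be the set of common subsequences of $\x'$ and $\y'$ of length $L-|\nn|-1$. There are no longer ones, since each can be preceded by $\nn\alpha$ or by $\nn\beta$ to give a common subsequence of $\x$ and $\y$. Lemma~\ref{lm:mcs} therefore gives
\begin{equation}
|H(\nn)|\le\binom{a+b-2}{a-1}.\label{eq:H}
\end{equation}

\subsection{Alphabets of size at least three}

\begin{lemma}\label{lm:struct}
For $q\ge3$, every contender has the form $(\bu\g_d\bv,\bu\h_d\bv)$, up to a permutation of $\Zq$.
\end{lemma}
\begin{proof}
Consider a fork $\nn$ with state $(\alpha\beta\x',\beta\alpha\y')$. If position $|\nn|+1$ is good for an LCS through $\nn$, then this LCS is $\nn\kappa(\nn)\w'$, where $\w'$ does not begin with $\alpha$ or $\beta$. Hence $\w'\in H(\nn)$. By Eqs.~\eqref{eq:sums} and~\eqref{eq:H}, $\lambda\ge\Lambda-(2d-1)B'=\lambda^*$. Lemma~\ref{lm:reduce} forces equality. So at every fork, Eq.~\eqref{eq:H} is an equality and no member of $H(\nn)$ begins with $\alpha$ or $\beta$.

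We show by induction on $a$ that the state of a fork $\nn$ of type $(a,a)$ has the form
\begin{equation*}
\big((\alpha\beta\gamma)^{a-1}\alpha\beta\,\bv,\ (\beta\alpha\gamma)^{a-1}\beta\alpha\,\bv\big),\qquad\gamma\notin\{\alpha,\beta\}.
\end{equation*}
For $a=1$, the set $H(\nn)$ is nonempty, which means that $\x'=\y'$.

Let $a\ge2$. Then $(\x',\y')$ is tight of type $(a-1,a-1)$. By Lemma~\ref{lm:tight}, each of $x'_1$ and $y'_1$ begins a member of $H(\nn)$, so neither is $\alpha$ or $\beta$. The two children of $\nn$, with states $(\beta\x',\y')$ and $(\x',\alpha\y')$, are therefore forks. Lemma~\ref{lm:tight} now gives $\x'=\gamma\alpha\cdots$ and $\y'=\gamma\beta\cdots$ for a single symbol $\gamma$. Thus $\nn\alpha\gamma$ is a fork of type $(a-1,a-1)$ whose sequences begin with $\alpha$ and $\beta$. By induction, its state has the stated form with some third symbol $\gamma'$. If $a=2$, then $\gamma'$ does not appear. If $a\ge3$, then $\nn\alpha\beta$ has type $(a,a-2)$ and state $(\gamma\alpha\cdots,\alpha\gamma'\cdots)$. It is a fork, so $\gamma'=\gamma$.

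The lemma follows by applying this to the fork of level $0$, which is the longest common prefix $\bu$ of $\x$ and $\y$.
\end{proof}

It remains to show that the best length for $\bu$ is $q-3$.

\begin{lemma}\label{lm:prefix}
If $q\ge3$ and $0\le p\le n/2$, then $\Phi_{n-t,t}(R^{(p)})\le M_q(n,d,t)$.
\end{lemma}
\begin{proof}
Write $R=R_{q,d}=R^{(q-3)}$. For $0\le p\le q-4$, Eq.~\eqref{eq:closed} gives
\begin{equation*}
R^{(p+1)}-R^{(p)}=z^qP^{-1}(1+z^q/P)^p(Q_d-z^{3d-4}).
\end{equation*}
This is $z^{q+d}$ times a tame series with constant term at least $B-1$. Next, Eq.~\eqref{eq:diff} gives
\begin{equation*}
R-R^{(q-2)}=z^qP^{-1}(Q_{d-1}-R),\qquad R-R^{(q-1)}=z^qP^{-1}(Q_{d-1}-R-R^{(q-2)}).
\end{equation*}
By Eq.~\eqref{eq:Qexp}, each of these is $z^{q+d-1}$ times a tame series with constant term $B'$. Lemma~\ref{lm:cmp} provides $\ell_0=2^{O(d)}t$ such that
\begin{equation}
\Phi_{\ell,t'}(R-R^{(p)})\ge0\qquad\text{for all }t'\le t\text{ and }\ell\ge\ell_0+p,\label{eq:pos}
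\end{equation}
whenever $0\le p\le q-1$. For $p\ge q$, Eq.~\eqref{eq:rec} gives
\begin{equation*}
\Phi_{\ell,t'}(R-R^{(p)})=\sum_{k=1}^q\Phi_{\ell-1,t'-k+1}(R-R^{(p-k)}),
\end{equation*}
so Eq.~\eqref{eq:pos} holds for all $p\ge0$ by induction. Finally, $n-t\ge\ell_0+n/2$ because $n$ is large.
\end{proof}

\subsection{The binary alphabet}

Let $\delta(\w)$ be the number of doublets of $\w$.

\begin{lemma}\label{lm:doublets}
If $(\x,\y)$ is a tight binary pair of type $(a,b)\ne(0,0)$, then, summing over its LCSs,
\begin{equation*}
\sum_\w\delta(\w)=\binom{a+b-1}{a}\delta(\x)+\binom{a+b-1}{b}\delta(\y).
\end{equation*}
\end{lemma}
\begin{proof}
We use induction on $|\x|+|\y|$. If $ab=0$, the only LCS is the shorter sequence, and the claim holds. Let $a,b\ge1$.

Suppose that $x_1=y_1=\alpha$, and remove both first symbols. The left side drops by the number of LCSs of the shortened pair that begin with $\alpha$. By Lemma~\ref{lm:tight}, this number is the sum of $\binom{a+b-1}{a}$ if $x_2=\alpha$ and $\binom{a+b-1}{b}$ if $y_2=\alpha$. The right side drops by the same amount.

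Suppose that $x_1\ne y_1$. By Lemma~\ref{lm:tight}, the LCSs are partitioned into those of the pair with $y_1$ removed and those of the pair with $x_1$ removed. These pairs are tight of types $(a,b-1)$ and $(a-1,b)$, and neither removal destroys a doublet. Pascal's rule completes the induction.
\end{proof}

\begin{lemma}\label{lm:binloss}
A tight binary pair of type $(d,d)$ has loss
\begin{equation*}
\lambda=\Lambda+\frac B2\big(\delta(\x)+\delta(\y)\big)-\sum_{\text{forks }\nn}|H(\nn)|.
\end{equation*}
Moreover, if $\nn$ is a fork with $|\nn|<L-1$ and $H(\nn)\ne\emptyset$, then one sequence of its state has a doublet at its second position.
\end{lemma}
\begin{proof}
Let $\w$ be an LCS, $f\in[L]$, and $\nn=\w_{[1,f-1]}$. If $\nn$ is not a fork, then $f\in F(\w)$ exactly when $f$ is a doublet of $\w$. If $\nn$ is a fork and $f<L$, then $f\in F(\w)$ for all $\binom{a+b}{a}$ LCSs through $\nn$. Those with a doublet at $f$ are the sequences $\nn w'_1\w'$ with $\w'\in H(\nn)$, so there are $|H(\nn)|$ of them. If $\nn$ is a fork and $f=L$, then two LCSs pass through $\nn$, position $L$ is good for one of them, and $|H(\nn)|=1$. Summing and using Eq.~\eqref{eq:sums}, we get $\lambda=\Lambda+\sum_\w\delta(\w)-\sum_{\nn}|H(\nn)|$. Lemma~\ref{lm:doublets} gives the formula.

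For the last claim, suppose that there is no such doublet. The state is then $(\alpha\beta\alpha\cdots,\beta\alpha\beta\cdots)$. Both sequences in the state of $\nn\alpha$ begin with $\beta$, and both in the state of $\nn\beta$ begin with $\alpha$. So no LCS through $\nn$ has a doublet at $|\nn|+1$, and $H(\nn)$ is empty.
\end{proof}

\begin{lemma}\label{lm:binstruct}
For $q=2$, every contender is one of the pairs $\cP_k$, $\cP'_k$, up to exchanging the two sequences and complementing both.
\end{lemma}
\begin{proof}
The proof has three steps.

\textbf{Step 1: there are exactly $2d-2$ doublets.} For a fork $\nn$, let $\Delta(\nn)$ be the total number of doublets in the two sequences of its state. Suppose that $\nn$ is nonempty. In both $\x$ and $\y$, its last symbol is matched just before the remaining suffix. The two suffixes begin with different symbols, so this last symbol is repeated in one of $\x,\y$. We call this the \emph{entry doublet} of $\nn$. It lies in the state of every proper ancestor of $\nn$, but not in the state of $\nn$.

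Every fork lies on a chain of forks of levels $0,1,\dots,2d-2$, and $\Delta$ strictly decreases along the chain. Hence $\delta(\x)+\delta(\y)\ge2d-2$, with strict inequality if $x_1=y_1$. Now $\lambda^*=\Lambda+(2d-2)(B/2-B')$ and $B/2>B'$. If $\delta(\x)+\delta(\y)\ge2d-1$, then Lemma~\ref{lm:binloss} and Eqs.~\eqref{eq:sums} and~\eqref{eq:H} give $\lambda\ge\Lambda+(2d-1)(B/2-B')>\lambda^*$, contrary to Lemma~\ref{lm:reduce}. We conclude that $\delta(\x)+\delta(\y)=2d-2$, that $x_1\ne y_1$, and that
\begin{equation}
\Delta(\nn)=2d-2-i\ \text{ for every fork }\nn\text{ of level }i,\qquad\sum_{\nn}|H(\nn)|\ge(2d-2)B'.\label{eq:step1}
\end{equation}

\textbf{Step 2: one level contributes nothing to the last sum.} Since $n$ is large, we can choose $m$ with $4d\le m\le n-4d$ such that neither sequence has a doublet within distance $4d$ of $m$. Call a doublet \emph{left} or \emph{right} according to its side of $m$, and let $r$ be the number of left doublets.

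The suffixes in the state of a fork $\nn$ start at positions between $|\nn|+1$ and $|\nn|+d$. If $|\nn|>m$, then the state contains no left doublet and misses a right one, namely the entry doublet. By Eq.~\eqref{eq:step1}, the level of $\nn$ then exceeds $r$. So every fork of level at most $r$ has $|\nn|\le m<L-1$. Its state contains all right doublets, and any doublet at a second position of its state is a left one. At level $r$ the state contains no left doublet, so $H(\nn)=\emptyset$ by Lemma~\ref{lm:binloss}.

By Eqs.~\eqref{eq:sums} and~\eqref{eq:step1}, equality must then hold in Eq.~\eqref{eq:H} at all other levels. Using Lemma~\ref{lm:binloss} again, we obtain:
\begin{itemize}
\item[$(*)$] for every fork of level less than $r$, one sequence of its state has a doublet at its second position.
\end{itemize}

\textbf{Step 3: the left doublets are $2,4,\dots,2r$, all in one sequence.} Let $r\ge1$. By $(*)$ at the root, we may assume that $\y$ has a doublet at $2$. We prove by induction on $i<r$ that the second sequence in the state of every fork of level $i$ is $\y_{[2i+1,n]}$, and that $\y$ has a doublet at $2i+2$.

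Assume this for $i$, and let $i+1<r$. Let $\nn'$ be a fork of level $i+1$, lying below the fork $\nn$ of level $i$. The state of $\nn$ is $(\alpha\beta\x',\beta\alpha\alpha\cdots)$.

\emph{Case A: $\nn'$ begins with $\nn\alpha$.} The state of $\nn\alpha$ is $(\beta\cdots,\alpha\cdots)$, so $\nn'=\nn\alpha$.

\emph{Case B: $\nn'$ begins with $\nn\beta$.} The state of $\nn\beta$ is $(\x',\alpha\alpha\cdots)$. By Lemma~\ref{lm:tight} this is not a fork, so $x'_1=\alpha$. If also $x'_2=\alpha$, then two doublets would be lost between $\nn$ and $\nn'$, contrary to Eq.~\eqref{eq:step1}. So $\nn'=\nn\beta\alpha$.

In both cases, the second sequence in the state of $\nn'$ is $\y_{[2i+3,n]}$. Since $1\le i+1\le2d-3$, level $i+1$ contains forks of two types $(a,b)$ and $(a-1,b+1)$. Comparing lengths, their first sequences are $\x_{[j,n]}$ and $\x_{[j+2,n]}$ for some $j$. The two states have equally many doublets, so $j+1$ is not a doublet of $\x$. Property $(*)$ for the first of these forks shows that $2i+4$ is a doublet of $\y$. This completes the induction. As $2r<m$, the doublets $2,4,\dots,2r$ are all the left doublets.

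The reversed pair is also a contender. Applying the same steps to it, with $n-m$ in place of $m$, shows that the $2d-2-r$ right doublets are $n-2,n-4,\dots$, all in one sequence. This proves the lemma with $k=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $t=d$ was settled by Theorem~\ref{thm:lower} and the remark opening this section. Let $t\ge d+1$. By Theorem~\ref{thm:lower}, a pair attaining $N_q(n,d,t)$ is a contender.

For $q\ge3$, Lemma~\ref{lm:struct} shows that it has the form $(\bu\g_d\bv,\bu\h_d\bv)$. Reversal exchanges $\g_d$ and $\h_d$, so we may assume that $|\bu|\le n/2$. Lemmas~\ref{lm:count} and~\ref{lm:prefix} give $N_q(n,d,t)\le M_q(n,d,t)$.

For $q=2$, Lemmas~\ref{lm:binstruct} and~\ref{lm:bincount} show that $N_2(n,d,t)=\Phi_{n-t,t}(U)$, where $U$ is some $U_k$ or $U'_k$. By Lemmas~\ref{lm:binexp} and~\ref{lm:cmp}, this is at most $\Phi_{n-t,t}(U_d)=M_2(n,d,t)$. For $t\ge d+2$, the inequality is strict for every pair in the family other than $\cP_d$.
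\end{proof}

\section{Conclusion}\label{sec5}

We have determined $N_q(n,d,t)$ for every alphabet size and every $t\ge d\ge2$ when $n\ge C^dt$, and deduced the recurrence conjectured in~\cite{PGK}. We have not determined it for shorter lengths. For $d=2$ and $q\in\{2,3\}$, the results of~\cite{GY,WLF3} cover a wider range of $n$ than ours.

A threshold that grows linearly with $t$ cannot be avoided in general. Indeed, it is shown in~\cite{WLF3} that for $q=3$, $d=2$, and $(n,t)=(3k+1,2k)$ with $k\ge3$, another pair has a larger intersection than the one used here. We do not know whether the exponential dependence on $d$ is needed. For $q=2$ and $d=2$, the formula holds for all $n\ge\max\{8,2t+1\}$~\cite{GY}, which suggests the following question.

\begin{question}
Is there an absolute constant $c$ such that $N_2(n,d,t)=M_2(n,d,t)$ whenever $t\ge d\ge2$ and $n\ge\max\{cd,2t+1\}$?
\end{question}

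\appendices

\section{Proof of Lemma~\ref{lm:count}}\label{APP-A}

For $A\subseteq\Zq$, let $c(A)$ be the number of members of $D_t(\x)\cap D_t(\y)$ whose first symbol lies in $A$. Put
\begin{equation*}
E_k^{(p)}=P^{-1}\sum_{j=1}^kz^{j-1}R^{(p-j)},
\end{equation*}
so that $E_q^{(p)}=R^{(p)}$. We prove by induction on $p$ that
\begin{equation}
c(A)\le\Phi_{\ell,t}\big(E^{(p)}_{|A|}\big).\label{eq:claim}
\end{equation}
We also prove equality when $\bu,\bv$ are as in the second part of the lemma and $A$ consists of the symbols of $\bu$ together with $0,1,\dots,j$, for some $1\le j<q-p$. Taking $A=\Zq$ gives the lemma. We use the following exchange rule: if $\gamma$ occurs before every occurrence of $\gamma'$ in both $\x$ and $\y$, then $c(\{\gamma\})\ge c(\{\gamma'\})$. It holds because a first symbol $\gamma'$ can be replaced by $\gamma$.

\textbf{Case A: $p=0$.} Let $\pi(\gamma)\in[q]$ be the rank of $\gamma$ in the order of first occurrence in $\bv$, with absent symbols last. For a prefix of $\bv^*$, use the order of $\bv^*$. Since $\ell\ge2d$, every sequence of length $\ell$ factors uniquely as $\w\gamma\w'$ with $\w\in\cS_d$ and $\w\gamma\notin\cS_d$. It is a common subsequence of $\x$ and $\y$ if and only if $\gamma\w'\preceq\bv$. In that case $\w'$ is a subsequence of the last $|\bv|-\pi(\gamma)$ symbols of $\bv$. By Eq.~\eqref{eq:D}, for given $\w$ and $\gamma$ the number of choices for $\w'$ is at most
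\begin{equation}
\Phi_{\ell,t}\big(z^{3d-1+\pi(\gamma)}\sigma^{|\w|+1}\big),\label{eq:tail}
\end{equation}
with equality if $\bv$ is a prefix of $\bv^*$. This bound is nonincreasing in $\pi(\gamma)$.

First let $\bv$ be a prefix of $\bv^*$, so that $\pi(2)=q-2$, $\pi(0)=q-1$, and $\pi(1)=q$. Sum Eq.~\eqref{eq:tail} over all $\w\in\cS_d$ and all $\gamma$, using $\sum_\gamma z^{\pi(\gamma)}\sigma=1$, and subtract the terms with $\w\gamma\in\cS_d$. By Lemma~\ref{lm:core}, the result is $c(\Zq)=\Phi_{\ell,t}(Q_d)$. This computation is valid for $d=1$ as well. After a first symbol $2$, the remaining pair is $(\g_{d-1}\bv,\h_{d-1}\bv)$, so $c(\{2\})=\Phi_{\ell,t}(z^2Q_{d-1}/P)$. For $\gamma\ge3$, the prefix $\w$ is empty and $\pi(\gamma)=\gamma-2$, so $c(\{\gamma\})=\Phi_{\ell,t}(z^{\gamma}z^{3d-4}/P)$. By the definition of $R^{(-1)},\dots,R^{(-q)}$, equality holds in Eq.~\eqref{eq:claim} for $A=\{0,\dots,j\}$ with $j\ge1$.

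Now let $\bv$ be arbitrary, and let $A_0$ be $\{0,1\}$ or $\{0,1,2\}$. For a fixed length, count the nonempty $\w\in\cS_d$ that begin in $A_0$ and satisfy $\w\gamma\notin\cS_d$. By symmetry, this number is the same for $\gamma=0$ and $\gamma=1$. It is at least as large for $\gamma=2$, because $\w2\in\cS_d$ implies $\w0\in\cS_d$. It is largest for $\gamma\ge3$. By the rearrangement inequality, the sum of the bounds in Eq.~\eqref{eq:tail} is largest for the order of $\bv^*$. This proves Eq.~\eqref{eq:claim} for $A=A_0$.

If $|A|\le2$, the exchange rule gives $c(A)\le c(\{0,1\})$, which suffices because $E_1^{(0)}=E_2^{(0)}$. If $|A|\ge3$, the exchange rule lets us assume that $A\supseteq\{0,1,2\}$. The other symbols of $A$ have distinct ranks. By Eq.~\eqref{eq:tail} with $\w$ empty, they contribute at most what $3,\dots,|A|-1$ contribute for $\bv^*$.

\textbf{Case B: from $p$ to $p+1$.} Let $\gamma$ be the first symbol of $\bu$, and let $|A|=k\ge1$. By the exchange rule, we may assume that $\gamma\in A$. Remove $\gamma$ from the front of $\x$ and $\y$. By induction, at most $\Phi_{\ell-1,t}(R^{(p)})$ of the sequences counted by $c(A)$ begin with $\gamma$. The others are common subsequences of the shortened pair that begin in $A\setminus\{\gamma\}$, and there are at most $\Phi_{\ell,t-1}(E^{(p)}_{k-1})$ of them. Since $R^{(p)}/P+zE_{k-1}^{(p)}=E_k^{(p+1)}$, Eq.~\eqref{eq:claim} follows. In the equality case, both estimates are equalities by induction.\hfill$\square$

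\section{Proof of Lemma~\ref{lm:binexp}}\label{APP-B}

By Eq.~\eqref{eq:G}, $G_k$ is a sum of at most $3^k$ terms $X^iY^j(1+XY)^{-e}$ with $i+j\ge k$ and $0\le e\le k$. Hence $z^{-d}U_k$ and $z^{-d}U'_k$ are tame power series.

Put $S=X+Y$ and $Z=XY$. All terms of $G_k$ have degree congruent to $k$ modulo $2$. The part of degree $k$ is $S^k$. Let $G_{k,1}$ and $G_{k,2}$ be the parts of degrees $k+2$ and $k+4$; they vanish for $k\le1$. Since $Y+X/(1+Z)=S-ZX+Z^2X-\cdots$, we have for $k\ge1$
\begin{align*}
G_{k+1,1}&=SG_{k,1}-ZXS^k+Z^2S^{k-1},\\
G_{k+1,2}&=SG_{k,2}-ZXG_{k,1}+Z^2XS^k+Z^2G_{k-1,1}.
\end{align*}
Using $XS-Z=X^2$, induction gives, for $k\ge2$,
\begin{align*}
G_{k,1}&=-(k-1)ZX^2S^{k-2},\\
G_{k,2}&=Z^2\Big((k-1)XS^{k-1}+(k-2)X^3S^{k-3}+\binom{k-2}{2}X^4S^{k-4}\Big).
\end{align*}

The map $\langle\cdot\rangle$ is symmetric in $X$ and $Y$. So for all the products that define $U_k$ and $U'_k$, the parts of degrees $2d$ and $2d+2$ have the same image, namely
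\begin{equation*}
\langle S^{2d}\rangle-(2d-2)\langle ZX^2S^{2d-2}\rangle=Bz^d+\Big(2\binom{2d}{d+1}-(2d-2)\binom{2d-2}{d}\Big)z^{d+1}+\cdots.
\end{equation*}
Multiplying by $P^{-2d}=1-2dz+\cdots$ gives the initial terms $Bz^d-\lambda^*z^{d+1}$. The remaining parts have image $\theta z^{d+2}+\cdots$, where $\theta$ is the coefficient of $X^{d+2}Y^{d+2}$ in the product. It remains to show that $\theta$ is largest for $U_d$, and only for $U_d$.

Let $\mu_j=\binom{2d-j}{d}$ and $\mu=\binom{2d-4}{d-2}$. These are the coefficients of $X^dY^d$ in $X^jS^{2d-j}$ and in $X^2Y^2S^{2d-4}$. Put
\begin{equation*}
\theta_0=(2d-2)\mu_1+(2d-4)\mu_3+\Big(\binom{2d-4}{2}+2d-3\Big)\mu_4.
\end{equation*}
For $k,k'\ge2$, we have $\binom{k-2}{2}+\binom{k'-2}{2}=\binom{2d-4}{2}+2d-3-(k-1)(k'-1)$. So $G_{k,2}$ and $G_{k',2}$ together contribute $\theta_0-(k-1)(k'-1)\mu_4$ to $\theta$. The product of $G_{k,1}$ and $G_{k',1}$ contributes $(k-1)(k'-1)\mu$ for $U_k$ and $(k-1)(k'-1)\mu_4$ for $U'_k$. If $k$ or $k'$ is $1$, only $G_{2d-1,2}$ contributes, and it gives $\theta_0+\mu_3-\mu_4$. Altogether,
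\begin{equation*}
\theta-\theta_0=\begin{cases}
(k-1)(k'-1)(\mu-\mu_4),&\text{for }U_k\text{ with }k,k'\ge2,\\
0,&\text{for }U'_k\text{ with }k,k'\ge2,\\
\binom{2d-4}{d-1},&\text{if }k=1\text{ or }k'=1.
\end{cases}
\end{equation*}
Now $\mu-\mu_4=\mu(4d-6)/(d(d-1))>0$. So the first expression has its unique maximum at $k=d$, where it equals
\begin{equation*}
\frac{(d-1)(4d-6)}{d}\,\mu\ge\mu>\binom{2d-4}{d-1}.
\end{equation*}
This proves the lemma.\hfill$\square$

\section{Proof of Lemma~\ref{lm:greedy}}\label{APP-C}

A set $I$ is greedy exactly when, for each $f\in I$, the symbol $w_f$ differs from the symbol at the first later position outside $I$, if there is one. Distinct greedy sets give distinct subsequences. Hence at most $D_q(L-2,s-2)$ greedy sets of size $s$ contain two given positions.

Let $J=[L]\setminus F$. A \emph{gap} is a pair $j<j'$ of consecutive elements of $J$ with $j'>j+1$. There are at most $k$ gaps. Among the sets counted by the lemma, discard those that meet $F$; each of them contains $f$ and $f+1$ for some $f\in F$. Also discard those that contain both ends of a gap. At most $2kD_q(L-2,s-2)$ sets are discarded.

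We form a sequence $\w'$ of length $L-k$, indexed by $J$, by applying a permutation of $\Zq$ to the restriction of $\w$ to each maximal interval of $J$. The permutations are chosen from left to right. If $(j,j')$ is a gap and $\tau$ was used on the interval ending at $j$, then on the next interval we use a permutation that sends $w_{j'}$ to $\tau(w_{j+1})$.

We claim that every remaining set $I$ is greedy for $\w'$. Let $f\in I$, and let $j'$ be the first element of $J\setminus I$ after $f$. If $f$ and $j'$ lie in the same interval, then $w'_f\ne w'_{j'}$ because $I$ is greedy for $\w$. Otherwise $I$ contains all positions from $f$ to the end $j$ of its interval. Since $I$ does not contain both ends of a gap, $(j,j')$ is a gap. As $j+1\notin I$, we have $w_f\ne w_{j+1}$. Therefore $w'_f=\tau(w_f)\ne\tau(w_{j+1})=w'_{j'}$. This proves the claim, so at most $D_q(L-k,s)$ sets remain.\hfill$\square$

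\end{document}
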